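\documentclass[10pt]{article}

\usepackage[top=3cm,bottom=3cm,left=3.5cm,right=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\title{Tur\'an's Problem and the Density of Irreducible Polynomials\\ Near a Given Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\len}{length}

\def\vZ{\mathbb{Z}}
\def\vQ{\mathbb{Q}}
\def\vR{\mathbb{R}}
\def\vC{\mathbb{C}}
\def\vP{\mathbb{P}}
\def\vA{\mathbb{A}}
\def\re{\mathbf{e}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
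\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\maketitle

\begin{abstract}
We show that, up to finitely many exceptions in each degree, every integer
polynomial lies within an absolutely bounded distance of an irreducible
polynomial of the same degree. This answers a question of Tur\'an apart from
those exceptions, and it follows from a sharp bound for the proportion of
reducible polynomials near a given one. We prove that the counterexamples lie on
varieties all of whose subvarieties are of general type, and then apply the
Bombieri--Lang conjecture, of which proofs have recently been announced.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

For $f\in\vZ[x]$, let $L(f)$ be the sum of the absolute values of the
coefficients of $f$, and call $L(f-g)$ the \emph{distance} between $f$ and $g$.
Almost all integer polynomials of degree $n$ are irreducible, but Eisenstein's
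criterion detects few of them. Micheli and Schnyder~\cite{MS} computed the
density of those which become Eisenstein after a shift or an affine
transformation, and it is $O(2^{-n})$.
The criterion does give something that natural densities cannot.
Applied at the prime $2$, it places an irreducible polynomial within distance
$n+2$ of \emph{every} polynomial of degree $n$.
In the 1960s Tur\'an asked whether the dependence on $n$ can be removed
(see~\cite{Sch67}).

\begin{question}\label{qu:turan}
	Is there an absolute constant $C$ such that every $f\in\vZ[x]$ of degree $n$
	is within distance $C$ of some $g\in\vZ[x]$ of degree at most $n$ which is
	irreducible over $\vQ$?
\end{question}

Schinzel~\cite{Sch70} proved that $C=3$ suffices if the degree of $g$ is not
restricted. Banerjee and Filaseta~\cite{BF} improved his bound for $\deg g$,
which however still grows with the coefficients of $f$.
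B\'erczes and Hajdu~\cite{BH} verified that $C=4$ suffices for monic polynomials
of degree at most $22$.
Gy\H{o}ry~\cite{Gy} showed that it is enough to change the constant term, by an
amount depending on $n$ and on the number of prime factors of the leading
coefficient. Further history can be found in~\cite{Fi}.
We know of no earlier bound of size $o(n)$ valid for all, or all but finitely
many, polynomials of degree $n$.

The problem also has a quantitative form, in which one measures density in a
small ball with arbitrary centre.

\begin{question}\label{qu:density}
	What proportion of the polynomials of degree at most $n$ within distance $k$
	of a given polynomial of degree $n$ is irreducible?
\end{question}

We answer both questions up to finitely many exceptions in each degree.
Theorem~\ref{thm:density} states that, for $n\ge k^3$, the proportion in
Question~\ref{qu:density} is $1-O(k^{-1/2})$ for all but finitely many $f$ with
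$f(0)\ne0$. The error term is optimal, and the result holds over every number
field with the same constant.
Theorem~\ref{thm:turan} deduces that a single constant $C$ works in
Question~\ref{qu:turan} for all but finitely many $f$ of each degree.
We do not show that the exceptional sets are empty, so Question~\ref{qu:turan} as
stated remains open.

Our Diophantine tool is the Bombieri--Lang conjecture. Proofs of it were
announced in late 2026 by Alp\"oge and a collaborator and by OpenAI, and
Ben-Porath~\cite{BP} has used it to count polynomials with a given Galois group.
We quote it as Lemma~\ref{lem:BL} and have not checked those proofs.
The results of Section~\ref{sec:irreducible} depend on it, while
Sections~\ref{sec:sparse}--\ref{sec:variety} do not.

The difficulty is that a ball of bounded radius contains only $n^{O(1)}$
polynomials. We have to show that so few reducibility conditions already force
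\emph{every} family of counterexamples, however degenerate, to be of general type
(Theorem~\ref{thm:geometric}).
If $f$ moves along a curve $B$ and $f+e=gh$, then the curves $g=0$ and $h=0$ meet
in $B\times\vP^1$. Section~\ref{sec:sparse} selects a set of perturbations $e$,
and Section~\ref{sec:function} shows that they produce many different
intersection points. In Section~\ref{sec:variety} we place all these points on
two auxiliary curves. One has small degree and the other is a derivative of $f$,
so the derivative must have large degree.

The individual devices are classical. Lemma~\ref{lem:hodge} is a form of the Hodge
index theorem, the auxiliary polynomial is in the spirit of Stepanov's method,
and the derivative is used as in the Mason--Stothers theorem.
Vojta~\cite{Vo} combined the Bombieri--Lang conjecture with differentials in a
similar way for B\"uchi's problem.

\section{Notation}
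\label{sec:notation}

Implied constants are absolute unless they carry a subscript. In
Sections~\ref{sec:sparse}--\ref{sec:variety} we assume $n\ge n_0$, where $n_0$ is
a large absolute constant. No numerical constant has been optimized.

We identify polynomials of degree at most $n$ with binary forms of degree $n$.
Such a polynomial $f$ thus vanishes at $\infty\in\vP^1$ to order $n-\deg f$.
A factor of degree $d$ of a polynomial of degree $n$ is viewed as a form of
degree $d$.

\begin{definition}
	Let $\cN_k=\{e\in\vZ[x] : \deg e\le n,\ L(e)\le k\}$. Let $\re_k\in\cN_k$ be
	the random polynomial
	\[
		\re_k=\varepsilon_1x^{a_1}+\dots+\varepsilon_kx^{a_k},
	\]
	where the signs $\varepsilon_i\in\{\pm1\}$ and the exponents
	$a_i\in\{0,\dots,n\}$ are uniform and independent.
\end{definition}

The values of $\re_k$ are poorly distributed at the following points, which will
need separate treatment.

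\begin{definition}
	Let $\cH(t)\subset\vP^1$ consist of $0$, $\infty$ and the roots of unity of
	order at most $t$.
\end{definition}

\section{Random Sparse Polynomials}
\label{sec:sparse}

We first show that, away from these points, the value and the derivative of
$\re_k$ rarely satisfy a given equation.

\begin{lemma}\label{lem:line}
	Let $\ell\ge1$, $k\ge4\ell$ and $1\le r\le n^{1/7}$ be integers. Let $\Omega$
	be a field of characteristic zero and $\theta\in\Omega\setminus\cH(8r^2)$.
	Then $(\re_k(\theta),\re_k'(\theta))$ lies on any given line of $\Omega^2$
	with probability $O_\ell(r^{-\ell})$.
\end{lemma}
\begin{proof}
	We may assume that $r$ is large in terms of $\ell$.
	We claim that, for some $1\le q\le r^3$, the element $\theta^q$ is not a root
	of any non-zero $R\in\vZ[X]$ with $\deg R\le2r$ and $L(R)\le r^2$.
	Unless $\theta$ is algebraic of degree at most $2r$, take $q=1$.
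	In the remaining case $\theta$ is not a root of unity, since
	$\varphi(m)\ge\sqrt{m/2}$. By Dobrowolski's theorem~\cite{Do} its absolute
	logarithmic height is $\gg r^{-2}$. For $q=r^3$ the height of $\theta^q$ is
	then $\gg r$, whereas a root of $R$ has height at most $\log L(R)$.

	Write the line as $\alpha y+\beta z=\gamma$ and put
	$w(a)=\alpha\theta^a+\beta a\theta^{a-1}$. We have to bound the probability
	that $\sum_i\varepsilon_iw(a_i)=\gamma$.
	Partition $\{0,\dots,n\}$, apart from fewer than $qr$ elements, into
	progressions $\{b+qj:0\le j<r\}$.
	A \emph{short relation} on such a progression is a non-zero
	$P=\sum_{j<r}c_jX^j\in\vZ[X]$ with $L(P)\le2\ell$ and $\sum_jc_jw(b+qj)=0$,
	that is,
	\[
		w(b)P(\theta^q)+\beta q\theta^{b+q-1}P'(\theta^q)=0.
	\]
	The two coefficients in this equation are not both zero. Hence, for two short
	relations $P$ and $Q$, the polynomial $R=PQ'-P'Q$ vanishes at $\theta^q$.
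	Since $L(R)\le8\ell^2r\le r^2$, we get $R=0$, so $P$ and $Q$ are proportional.
	We can therefore delete one element from each progression and obtain
	\emph{blocks} of $r-1$ exponents which carry no short relation.

	An exponent lies in no block with probability at most $2/r$. So, with
	probability $1-O_\ell(r^{-2\ell})$, at least $2\ell$ of $a_1,\dots,a_{4\ell}$
	lie in blocks. Condition on the block, if any, containing each $a_i$, select
	$2\ell$ indices for which there is one, and condition on all other terms.
	What remains is a sum of independent variables $X_1,\dots,X_{2\ell}$, each of
	the form $\pm w(a)$ with a uniform sign and with $a$ uniform in a block.
	Fourier inversion on the group generated by the $w(a)$ and H\"older's
	inequality show that this sum takes any given value with probability at most
	$\max_i\int|\widehat\mu_i|^{2\ell}$, where $\mu_i$ is the law of $X_i$.
	The integral is the probability that $2\ell$ independent copies of $X_i$ add
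	up to zero. As there is no short relation, every exponent that occurs must
	then occur at least twice. This has probability $O_\ell(r^{-\ell})$.
\end{proof}

\begin{lemma}\label{lem:curve}
	In the setting of Lemma~\ref{lem:line}, let $k\ge8\ell$ and let
	$\phi\in\Omega[y,z]$ be non-zero of degree at most $D$. Then
	$\phi(\re_k(\theta),\re_k'(\theta))=0$ with probability
	$O_\ell(Dr^{-\ell/2})$.
\end{lemma}
\begin{proof}
	We may assume that $\Omega$ is algebraically closed and that $\phi=0$ is an
	irreducible curve $\Gamma$ other than a line.
	Write $(\re_k(\theta),\re_k'(\theta))=Z_1+Z_2$, where $Z_1$ and $Z_2$ are
	independent and each comes from at least $4\ell$ terms. Let $Z_3$ be an
	independent copy of $Z_2$. By the Cauchy--Schwarz inequality,
	\[
		\Pr(Z_1+Z_2\in\Gamma)^2\le\Pr\bigl(Z_1\in(\Gamma-Z_2)\cap(\Gamma-Z_3)\bigr).
	\]
	In characteristic zero, $\Gamma$ is not invariant under a non-zero
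	translation. So the intersection has at most $D^2$ points unless $Z_2=Z_3$.
	By Lemma~\ref{lem:line}, the right hand side is $O_\ell(D^2r^{-\ell})$.
\end{proof}

We will need a large set of perturbations whose graphs meet in a controlled way.

\begin{definition}
	A finite set $S\subset\vC[x]$ of polynomials of degree at most $n$ is
	\emph{separated} if to each $e\in S$ one can attach a non-zero complex binary
	form $s_e$ such that
	\begin{itemize}
		\item $s_e$ has degree less than $n$ and all its roots lie in $\cH(n)$,
		\item for every $\theta\in\vP^1(\vC)$, at most one $\tilde e\in S$ other
			than $e$ satisfies $\ord_\theta(e-\tilde e)>\ord_\theta s_e$.
	\end{itemize}
\end{definition}

\begin{lemma}\label{lem:separated}
	Let $N=n^{16}$ and let $u_1,\dots,u_N$ be independent copies of $\re_{1600}$.
	With probability $1-O(n^{-2})$, they are distinct and form a separated set.
\end{lemma}
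\begin{proof}
	We first show that, with the stated probability,
	\begin{equation}\label{eq:ends}
		\ord_0(u_i-u_j)+\ord_\infty(u_i-u_l)\le n-n^{2/3}
		\qquad\text{whenever } j,l\ne i.
	\end{equation}
	In particular the $u_i$ are distinct.
	If \eqref{eq:ends} fails, there is an interval $J$ of $\lceil n^{2/3}\rceil+1$
	integers, starting in $\{0,\dots,n\}$, such that $u_i$ agrees with $u_j$ in
	all degrees below $J$ and with $u_l$ in all degrees above $J$.
	Fix $i,j,l,J$, condition on the exponents of $u_j$ and $u_l$, and reveal those
	of $u_i$ one at a time. Call one of them \emph{fresh} if it lies outside $J$
	and differs from all exponents seen so far. A fresh exponent must be repeated
	later, so at least $800$ exponents are not fresh.
	This has probability $O(n^{-800/3})$, and there are only $O(n^{49})$ choices of
	$i,j,l,J$.

	Next put $r=\lfloor n^{1/7}\rfloor$ and $\cH_1=\cH(8r^2)\subseteq\cH(n)$.
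	If $u_i\ne u_j$, they agree at no more than $n$ points.
	By Lemma~\ref{lem:line} with $\ell=400$, the probability that three distinct
	$u_i$ agree at some point outside $\cH_1$ is $O(N^3nr^{-400})=O(n^{-2})$.

	Suppose that neither failure occurs. Let $s_{u_i}$ vanish at each
	$\theta\in\cH_1$ to order $\max_{j\ne i}\ord_\theta(u_i-u_j)$, and nowhere
	else. The second condition of the definition then holds.
	A non-zero polynomial with at most $3200$ terms vanishes to order less than
	$3200$ at every point of $\vC^*$. Since $|\cH_1|=O(n^{4/7})$, we obtain
	$\deg s_{u_i}\le n-n^{2/3}+O(n^{4/7})<n$.
\end{proof}

\section{Factorizations over Function Fields}
\label{sec:function}

Let $B$ be a smooth projective complex curve. We identify a point $v\in B$ with
its valuation on $\vC(B)$. For a non-zero form $Q$ over $\vC(B)$, let $v(Q)$ be
the least valuation of a coefficient, and put $\hgt(Q)=-\sum_vv(Q)\ge0$.

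For each $v$, fix an algebraically closed valued extension $\Omega_v$ of $\vC(B)$
with value group $\vR$ and residue field $\vC$, and write $|a|=\exp(-v(a))$.
At a point $P=(v,\theta)\in B\times\vP^1$ we write forms as polynomials in the
local coordinate $x-\theta$, or $1/x$ if $\theta=\infty$. Let
$D_P\subset\vP^1(\Omega_v)$ be the open unit disc in this coordinate.

For a closed disc $\Delta\subset D_P$ of positive radius, let $|Q|_\Delta$ be the
supremum of $|Q|$ on $\Delta$, and let $n_Q(\Delta)$ be the number of roots of
$Q$ in $\Delta$. Roots are always counted with multiplicity. For a function
$\psi$ on such discs, put
\[
	\int_P\psi=\int_0^\infty
	\sum_{\substack{\Delta\subset D_P\\ \text{of radius }\exp(-t)}}\psi(\Delta)\,dt,
	\qquad \int\psi=\sum_P\int_P\psi .
\]
If $Q$ and $R$ are coprime forms, then $\int_Pn_Qn_R=\sum v(\alpha-\beta)$, where
$\alpha$ and $\beta$ run over their respective roots in $D_P$.
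The product formula for the resultant therefore reads
\begin{equation}\label{eq:resultant}
	\int n_Qn_R=\deg Q\cdot\hgt(R)+\deg R\cdot\hgt(Q).
\end{equation}

\begin{definition}
	Let $F=gh$ be forms over $\vC(B)$ and let $P=(v,\theta)$. Rescale $g$ and $h$
	separately so that $v(g)=0$ and $v(h)=\max(0,v(F))$. Let $I_P(g,h)$ be the
	ideal they generate in the local ring $\cO_P$ of $B\times\vP^1$, and put
	$\lambda_P(g,h)=\len\cO_P/I_P(g,h)$.
\end{definition}

For coprime $g$ and $h$, this length is the sum of the valuations of the
rescaled $h$ at the roots of $g$ in $D_P$. Thus
\begin{equation}\label{eq:length}
	\lambda_P(g,h)=\max(0,v(F))\,n_g(D_P)+\int_Pn_gn_h .
\end{equation}
The polynomials $f+e$ may have many of these intersections in common, for instance
above the poles of $f$. The next definition singles out those which cannot be
shared by many $e$.

\begin{definition}
	Let $F$ be a non-zero form over $\vC(B)$ and $s$ a non-zero form over $\vC$.
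	A disc $\Delta$ is \emph{low} if $|F|_\Delta<|s|_\Delta$. The point
	$P=(v,\theta)$ is \emph{active} for $(F,s)$ if $v(F)>0$, or if some low disc
	in $D_P$ contains at least two roots of $F$.
\end{definition}

\begin{lemma}\label{lem:hodge}
	Let $F\in\vC(B)[x]$ have degree $n$, and suppose that
	$m=\sum_v\max(0,-v(F))$ is positive. Let $F=gh$ with $g$ and $h$ coprime and of
	positive degree, and let $s$ be a form over $\vC$ of degree less than $n$
	which is coprime to $F$. Then
	\[
		\sum_{P\text{ active}}\lambda_P(g,h)\ge\frac{m}{2n^2}.
	\]
\end{lemma}
\begin{proof}
	Put $z=\sum_v\max(0,v(F))$, so that $\hgt(g)+\hgt(h)+z=m$. Write
	\[
		\deg g=\sigma n,\qquad \hgt(g)=\tau m,\qquad \deg s=\rho n .
	\]
	Let $\int^+$ denote the integral restricted to the discs which are not low, and
	put $J=\int^+n_gn_h$. By \eqref{eq:resultant} and \eqref{eq:length},
	\begin{equation}\label{eq:mass}
		\sum_{P\text{ active}}\lambda_P(g,h)\ge z\deg g+\int n_gn_h-J
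		=nm\bigl(\sigma(1-\tau)+(1-\sigma)\tau\bigr)-J .
	\end{equation}

	Let $\alpha\in\vP^1(\Omega_v)$ be a root of $F$, and let $\Delta_t$ be the disc
	of radius $\exp(-t)$ about it. The function
	$\log|F|_{\Delta_t}-\log|s|_{\Delta_t}$ is continuous and piecewise linear with
	slope $n_s(\Delta_t)-n_F(\Delta_t)$. It tends to $-v(F)$ as $t\to0$ and to
	$-\infty$ as $t\to\infty$. Hence the integral of $n_F(\Delta_t)-n_s(\Delta_t)$
	over the set where it is non-negative equals $\max(0,-v(F))$.
	Summing over the roots of $g$ and over $v$ gives
	$\int^+(n_F-n_s)n_g=m\deg g$, and likewise for $h$.
	Using \eqref{eq:resultant} and $\hgt(s)=0$, we find
	\[
		U:=\int^+n_Fn_g\le nm(\sigma+\rho\tau),\qquad
		V:=\int^+n_Fn_h\le nm\bigl(1-\sigma+\rho(1-\tau)\bigr).
	\]
	Since $n_F=n_g+n_h$, the Cauchy--Schwarz inequality gives
	$J^2\le(U-J)(V-J)$, that is, $J\le UV/(U+V)$. This expression increases with
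	$U$ and with $V$, so
	\[
		J\le nm\,\frac{(\sigma+\rho\tau)\bigl(1-\sigma+\rho(1-\tau)\bigr)}{1+\rho}.
	\]
	As $1-\rho^2\ge1/n$, the right hand side of \eqref{eq:mass} is at least
	\[
		nm\,\frac{(\sigma-\tau)^2+(1-\rho^2)\tau(1-\tau)}{1+\rho}
		\ge\frac m2\bigl((1-\tau)\sigma^2+\tau(1-\sigma)^2\bigr)\ge\frac m{2n^2}.
		\qedhere
	\]
\end{proof}

\begin{lemma}\label{lem:overlap}
	Let $f\in\vC(B)[x]\setminus\vC[x]$ have degree at most $n$ and let $S$ be
	separated. Every point $P$ is active for $(f+e,s_e)$ for at most $3n^3$
	elements $e\in S$.
\end{lemma}
\begin{proof}
	Let $P=(v,\theta)$. In this proof $x$ denotes the local coordinate at
	$\theta$, and $f=\sum f_ix^i$.
	Consider the pairs $(j,p)$ with $0\le j<n$ and $p=\sum_{i\le j}p_ix^i\in\vC[x]$.
	For $j\ge1$, the \emph{parent} of $(j,p)$ is $(j-1,p\bmod x^j)$.
	Call $(j,p)$ \emph{central} if $|f_i+p_i|<1$ for all $i\le j$.
	There is at most one central pair for each $j$.

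	For a pair which is not central, let
	\[
		T(j,p)=\{a\in\Omega_v : 0<|a|<1,\ |f(a)+p(a)|<|a|^j\}.
	\]
	Let $a\in T(j,p)$. The supremum of $|f+p|$ on the closed disc of radius $t$
	about $a$ is continuous and non-decreasing in $t$. At $t=|a|$ it equals
	$\max_i|f_i+p_i||a|^i\ge|a|^j$. Let $t_0\le|a|$ be the least radius at which it
	equals $|a|^j$. The open disc $V$ of radius $t_0$ about $a$ lies in $T(j,p)$.
	It contains $\nu(V)\ge1$ roots of $f+p$, because $|f+p|$ is not constant on it.
	These discs partition $T(j,p)$, and we define the weight
	\[
		w(j,p)=\sum_V\bigl(\nu(V)-1\bigr).
	\]

	For every integer $i$, the function $(f+p)/x^i$ is given on $V$ by a power
	series with $\nu(V)$ zeros. Since the residue characteristic is zero, its
	Newton polygon shows that its derivative has $\nu(V)-1$ zeros in $V$. Therefore
	\begin{equation}\label{eq:critical}
		x(f+p)'-i(f+p)\ \text{ has exactly $w(j,p)$ zeros in $T(j,p)$.}
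	\end{equation}
	Fix $j$ and $\bar p=p\bmod x^j$, and let $p_j$ vary, keeping only the pairs
	which are not central. The sets $T(j,p)$ are disjoint, and
	\[
		R=x(f+p)'-j(f+p)=x(f+\bar p)'-j(f+\bar p)
	\]
	does not depend on $p_j$. By \eqref{eq:critical}, the total weight of these
	pairs is at most $n$. If they have a parent which is not central, their sets
	lie in $T(j-1,\bar p)$. Applying \eqref{eq:critical} to the parent then bounds
	their total weight by $w(j-1,\bar p)$.
	By induction, the total weight of all pairs with a given $j$ is at most
	$(j+1)n$. So at most $n+n^2(n+1)/2\le n^3$ pairs are central or have positive
	weight.

	At most one $e\in S$ has $v(f+e)>0$. Let $e$ be any other element for which $P$
	is active, and let $\Delta$ be a low disc containing two roots of $f+e$.
	Put $j=\ord_\theta s_e$ and $p=e\bmod x^{j+1}$. Then
	$|f+p|_\Delta<|x|_\Delta^j$. If $0\in\Delta$, this forces $(j,p)$ to be central.
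	If $(j,p)$ is not central, $\Delta$ therefore lies in one of the discs $V$.
	On $V$ we have $|e-p|\le|x|^{j+1}$, so by Rouch\'e's theorem $f+e$ has $\nu(V)$
	roots in $V$. Hence $\nu(V)\ge2$ and $w(j,p)>0$.
	As $S$ is separated, each pair $(j,p)$ arises from at most two elements $e$.
	This gives at most $2n^3+1$ elements in all.
\end{proof}

\section{The Variety of Reducible Neighbours}
\label{sec:variety}

We now parametrize the polynomials which have many reducible neighbours.

\begin{definition}\label{def:Y}
	Let $k\ge250\,000$, let $\cE\subseteq\cN_k$ satisfy
	$\Pr(\re_k\in\cE)\ge1/n$, and let $1\le d_e\le n-1$ for each $e\in\cE$.
	Let $Y$ be the variety over $\vQ$ of tuples $(f,(g_e)_{e\in\cE})$ such that
	$\deg f\le n$ and, for every $e\in\cE$,
	\begin{itemize}
		\item $f+e$ has no root in $\cH(n)$, and in particular has degree $n$,
		\item $g_e$ is a monic divisor of $f+e$ of degree $d_e$.
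	\end{itemize}
\end{definition}

The projection $f\colon Y\to\vA^{n+1}$ has finite fibres.
Let $Y_0$ be an irreducible closed subvariety of $Y_\vC$ of positive dimension.
Choose a smooth projective model $W$ of $Y_0$ on which the maps
$[1:f]$ to $\vP^{n+1}$ and $[g_e]$ to $\vP^{d_e}$ are morphisms.
The pull-back $\cL$ of $\cO(1)$ under the first map is big. Let
$\delta\in H^0(W,\cL)$ be its first coordinate, so that $\delta$ and the
coefficients of $\delta f$ are sections of $\cL$ without a common zero.
Finally, let $W^\circ\subseteq W$ be a dense open set which maps to $Y_0$ and on
which the differential of $f$ is injective.

\begin{proposition}\label{prop:curve}
	Let $\iota\colon B\to W$ be a non-constant morphism from a smooth projective
	curve whose image meets $W^\circ$. If a line bundle $\cT$ on $B$ has a non-zero
	map to $\iota^*T_W$, then $\deg\cT\le-\deg\iota^*\cL$.
\end{proposition}
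\begin{proof}
	We pull back $f$, $g_e$, $\delta$ and $\cL$ to $B$ without changing notation.
	Put $h_e=(f+e)/g_e$, $m=\deg\cL>0$ and $\kappa=-\deg\cT$, and suppose that
	$\kappa<m$. For every $e\in\cE$ we have
	$\sum_v\max(0,-v(f+e))=\sum_vv(\delta)=m$.

	\medskip\noindent\emph{The derivative.}
	A local generator of $\cT$ at $v$ gives a derivation
	$\partial\colon\cO_{W,\iota(v)}\to\cO_{B,v}$, which we apply to coefficients.
	The local expressions
	\[
		\omega=\delta\,\partial(\delta f)-(\delta f)\,\partial\delta=\delta^2\,\partial f
	\]
	define a section of $(\cL^2\otimes\cT^{-1})\boxtimes\cO(n)$ on $B\times\vP^1$.
	It is non-zero because $\iota(B)$ meets $W^\circ$. In particular
	$2m+\kappa\ge0$.

	Let $e\in\cE$. Near $\iota(v)$ we can rescale $g_e$ to a form $g$ whose
	coefficients are regular on $W$ and have no common zero. By Gauss's lemma,
	$\delta(f+e)=gh$ where $h$ also has regular coefficients. The pull-backs of $g$
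	and $h$ generate $I_P(g_e,h_e)$ at every point $P$ above $v$. Since
	$\omega=\delta\,\partial(gh)-gh\,\partial\delta$, we have
	\begin{equation}\label{eq:omega}
		\omega\in I_P(g_e,h_e)\qquad\text{for all $P$ and all $e\in\cE$.}
	\end{equation}

	\medskip\noindent\emph{The auxiliary polynomial.}
	Put $N=n^{16}$ and $D=2n^8$. Let $S=\{u_1,\dots,u_N\}$ be as in
	Lemma~\ref{lem:separated}, and let $u_0$ be an independent copy of
	$\re_{k-1600}$. The polynomials $\Phi\in\vC[x,y,z]$ of degree at most $nD$ in
	$x$ and total degree at most $D$ in $y,z$ form a space of dimension
	$(nD+1)\binom{D+2}2>N(2nD+1)$. So there is a non-zero one, depending only on
	$S$, with
	\[
		\Phi\bigl(x,-u(x),-u'(x)\bigr)=0\qquad\text{for all }u\in S.
	\]
	After dividing by a polynomial in $x$, we may assume that $\Phi(\theta,y,z)\ne0$
	for every $\theta$ in every extension of $\vC$. Define
	\[
		\Psi=\delta^D\,\Phi\bigl(x,f+u_0,f'+u_0'\bigr),
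	\]
	which is a section of $\cM=\cL^D\boxtimes\cO(2nD)$.

	Let $\cE'=\cE\cap(u_0+S)$. For $e=u_0+u\in\cE'$, put $G=\delta(f+e)$.
	Expanding $\Phi$ about $(y,z)=(-u,-u')$ gives
	\[
		\Psi=\sum_{1\le a+b\le D}\psi_{ab}(x)\,\delta^{D-a-b}\,G^a(G')^b,
		\qquad \deg\psi_{ab}\le 2nD-n(a+b).
	\]
	Thus the form $\Psi$ lies in the ideal generated by the form $G$ and its partial
	derivative in $x$. Both belong to the ideal $(g,h)$, so
	\begin{equation}\label{eq:psi}
		\Psi\in I_P(g_e,h_e)\qquad\text{for all $P$ and all $e\in\cE'$.}
	\end{equation}

	\medskip\noindent\emph{The choice of $S$ and $u_0$.}
	Put $r=\lfloor n^{1/500}\rfloor$ and $\cH_0=\cH(8r^2)$, and write the divisor of
	$\omega$ as $\sum_\Gamma\mu_\Gamma\Gamma$.
	Call a fibre $\{v\}\times\vP^1$ \emph{bad} if $\delta(v)\ne0$ and $\Psi$
	vanishes on it. We claim that $S$ and $u_0$ can be chosen such that
	\begin{enumerate}[(a)]
		\item $S$ is separated and $|\cE'|\ge N/(2n)$,
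		\item as forms over $\vC(B)$, $\omega$ and $\Psi$ have no common root
			outside $\cH_0$,
		\item the sum of $\mu_\Gamma$ over the bad fibres is at most
			$(2m+\kappa)/N$.
	\end{enumerate}
	Each $u_0+u_i$ lies in $\cE$ with probability at least $1/n$. So, with
	probability at least $1/(2n)$, this happens for at least $N/(2n)$ indices $i$.
	By Lemma~\ref{lem:separated}, (a) holds with probability at least
	$1/(2n)-O(n^{-2})$.

	Now fix $S$, and note that $\omega$ does not depend on $u_0$.
	By Lemma~\ref{lem:curve} with $\ell=30\,000$, a given root of $\omega$ outside
	$\cH_0$ is a root of $\Psi$ with probability $O(Dn^{-30})=O(n^{-22})$.
	The same lemma with $\theta=2$ shows that a given fibre is bad with probability
	$O(n^{-22})$. The multiplicities of all fibres add up to at most $2m+\kappa$.
	By Markov's inequality, (c) fails with probability $O(n^{-6})$, and (b) fails
	with probability $O(n^{-21})$. This proves the claim.

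	\medskip\noindent\emph{A lower bound.}
	We estimate
	\[
		\Lambda=\sum_P\max_{e\in\cE'}\lambda_P(g_e,h_e)
	\]
	in two ways. For $e\in\cE'$, a common root of $g_e$ and $h_e$ would be a common
	root of $\omega$ and $\Psi$ outside $\cH(n)$. So $g_e$ and $h_e$ are coprime by
	(b). If $e=u_0+u$, then $f+e$ is also coprime to $s_u$, whose roots lie in
	$\cH(n)$. We apply Lemma~\ref{lem:hodge} to each pair $(f+e,s_u)$, and
	Lemma~\ref{lem:overlap} to $f+u_0$ and $S$. This gives
	\begin{equation}\label{eq:lower}
		\Lambda\ge\frac1{3n^3}\cdot\frac N{2n}\cdot\frac m{2n^2}=\frac{n^{10}m}{12}.
	\end{equation}

	\medskip\noindent\emph{An upper bound.}
	For an ideal $I$ and elements $a,b$ of a ring $\cO$ one has
	$\len\cO/(I,ab)\le\len\cO/(I,a)+\len\cO/(I,b)$. By \eqref{eq:omega}, it follows
	that
	\[
		\Lambda\le\sum_\Gamma\mu_\Gamma\Lambda(\Gamma),\qquad\text{where}\quad
		\Lambda(\Gamma)=\sum_{P\in\Gamma}\max_{e\in\cE'}
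		\len\bigl(\cO_{\Gamma,P}/I_P(g_e,h_e)\cO_{\Gamma,P}\bigr).
	\]
	We claim that $\Lambda(\Gamma)\le\deg\cM|_\Gamma$ for every component $\Gamma$
	other than a bad fibre. If $\Psi$ does not vanish on $\Gamma$, this follows from
	\eqref{eq:psi}. By (b), two cases remain.
	\begin{enumerate}
		\item $\Gamma=B\times\{\zeta\}$ with $\zeta\in\cH_0$.
			The restricted ideal contains the value of $\delta(f+e)$ at $\zeta$. This
			is a non-zero section of $\cL$ which depends only on the value of $e$ at
			$\zeta$. The elements of $S$ take at most $(16r^2)^{1600}\le D$ values
			there. Hence $\Lambda(\Gamma)\le Dm=\deg\cM|_\Gamma$.
		\item $\Gamma=\{v\}\times\vP^1$ with $\delta(v)=0$.
			The restriction of $\delta(f+e)$ to $\Gamma$ is a non-zero form of degree
			$n$ which does not depend on $e$. Hence
			$\Lambda(\Gamma)\le n\le\deg\cM|_\Gamma$.
	\end{enumerate}
	On a bad fibre we have $\Lambda(\Gamma)\le nN$, since each rescaled $g_e$
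	restricts to a non-zero form. The intersection number of $\cM$ with the divisor
	of $\omega$ is $2nD(2m+\kappa)+nDm$. Using (c) and $\kappa<m$, we conclude that
	\[
		\Lambda\le2nD(2m+\kappa)+nDm+n(2m+\kappa)\le10nDm=20n^9m .
	\]
	This contradicts \eqref{eq:lower} for $n>240$.
\end{proof}

\begin{theorem}\label{thm:geometric}
	Let $n\ge n_0$ and let $Y$ be as in Definition~\ref{def:Y}. Every irreducible
	closed subvariety of $Y_\vC$ of positive dimension is of general type.
\end{theorem}
\begin{proof}
	Let $W$ and $\iota\colon B\to W$ be as above. Proposition~\ref{prop:curve}
	applies to all finite covers of $B$. It shows that, on any such cover, every
	line bundle quotient of the pull-back of $\Omega^1_W\otimes\cL^{-1}$ has
	non-negative degree. Hence $\iota^*(\Omega^1_W\otimes\cL^{-1})$ is nef, and so
	is its determinant \cite[Proposition~6.1.18 and Theorem~6.2.12]{La}.

	Therefore $K_W-(\dim W)\cL$ has non-negative degree on every irreducible curve
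	meeting $W^\circ$, and so on the general member of every covering family of
	curves. By the theorem of Boucksom, Demailly, P\u aun and Peternell
	\cite[Theorem~0.2]{BDPP}, a line bundle with this property is pseudo-effective.
	Since $\cL$ is big, $K_W$ is big.
\end{proof}

\section{Irreducible Neighbours}
\label{sec:irreducible}

To pass from geometry to arithmetic we use the Bombieri--Lang conjecture in its
weak form.

\begin{lemma}[Bombieri--Lang]\label{lem:BL}
	Let $V$ be a geometrically irreducible variety of positive dimension over a
	number field $K$. If $V$ is of general type, then $V(K)$ is not Zariski dense in
	$V$.
\end{lemma}

For the announced proofs, see the accounts in \cite{Ent,Ser}.
The statement above is recorded in \cite[Theorem~2.1 and Corollary~2.2]{Dist}.
The case $K=\vQ$, which suffices for Tur\'an's problem, is contained in the
uniform version of Alp\"oge et al.\ stated in \cite[Theorem~2.16]{BP}, whose proof
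is available in Lean.

\begin{proposition}\label{prop:finite}
	Let $K$ be a number field, $n\ge n_0$ and $k\ge250\,000$. For all but finitely
	many $f\in K[x]$ of degree at most $n$,
	\[
		\Pr\bigl(f+\re_k\text{ is reducible over $K$ and has no root in }\cH(n)\bigr)
		<\frac1n .
	\]
\end{proposition}
\begin{proof}
	Suppose that the inequality fails for infinitely many $f$. For each of them,
	record the set $\cE$ of those $e\in\cN_k$ for which $f+e$ is reducible and has
	no root in $\cH(n)$, together with the degree $d_e$ of a proper factor of each
	such $f+e$. There are finitely many possibilities for these data, so one of the
	varieties $Y$ of Definition~\ref{def:Y} has infinitely many $K$-points.
	Their Zariski closure has a component $V$ of positive dimension. Since $V(K)$ is
	dense in $V$, this component is geometrically irreducible. It is of general type
	by Theorem~\ref{thm:geometric}, which contradicts Lemma~\ref{lem:BL}.
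\end{proof}

Only the roots in $\cH(n)$ are left to consider, and these can be counted
directly.

\begin{theorem}\label{thm:density}
	There is an absolute constant $c$ with the following property. Let $K$ be a
	number field, $k\ge1$ and $n\ge k^3$. For all but finitely many $f\in K[x]$ of
	degree $n$ with $f(0)\ne0$,
	\[
		\frac{|\{e\in\cN_k : f+e\text{ is irreducible over $K$ of degree }n\}|}{|\cN_k|}
		\ge1-\frac c{\sqrt k}.
	\]
\end{theorem}
\begin{proof}
	By enlarging $c$ we may assume that $k$ is large, so that
	Proposition~\ref{prop:finite} applies.
	Exactly $2^j\binom{n+1}j\binom kj$ elements of $\cN_k$ have $j$ non-zero
	coefficients. Those with $j=k$ therefore form a proportion $1-O(k^2/n)$ of
	$\cN_k$. The exponents of $\re_k$ are distinct with probability $1-O(k^2/n)$, and
	in that case $\re_k$ is uniform on the same subset. As $k^2/n\le1/k$, we may
	replace the uniform distribution on $\cN_k$ by the law of $\re_k$.

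	It remains to show that $f+\re_k$ has a root in $\cH(n)$ with probability
	$O(k^{-1/2})$. We discard the event, of probability $O(k/n)$, that some $a_i$
	equals $0$ or $n$. Then $0$ and $\infty$ are not roots.
	The values $\re_k(\pm1)$ are sums of $k$ independent signs, so $1$ or $-1$ is a
	root with probability $O(k^{-1/2})$.

	Let $\zeta$ have order $m$, where $3\le m\le n$. By Lemma~\ref{lem:line} with
	$\ell=42$ and $r=\lfloor m^{1/7}\rfloor$, it is a root with probability
	$O(m^{-6})$. For a second bound, group the exponents into pairs
	$\{b,b+1\}$ with $b$ even, leaving out $n$ if $n$ is even, and condition on the
	pair containing each $a_i$. The numbers $\zeta^b$ and $\zeta^{b+1}$ are linearly
	independent over $\vQ$. As in Lemma~\ref{lem:line}, Fourier inversion and
	H\"older's inequality bound the conditional probability by
	\[
		\int_0^1\!\!\int_0^1\Bigl|\frac{\cos2\pi s+\cos2\pi t}2\Bigr|^k\,ds\,dt=O(1/k).
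	\]
	So these roots of unity contribute
	\[
		\ll\sum_{m\ge3}m\min(k^{-1},m^{-6})\le k^{-1/2}\sum_{m\ge3}m^{-2}\ll k^{-1/2}.
		\qedhere
	\]
\end{proof}

\begin{remark}
	The order $k^{-1/2}$ cannot be improved. If $f(1)\in\{0,1\}$ has the same parity
	as $k$, then $x-1$ divides $f+\re_k$ with probability $\gg k^{-1/2}$.
	The condition $f(0)\ne0$ is also needed, since most elements of $\cN_k$ have no
	constant term.
\end{remark}

\begin{theorem}\label{thm:turan}
	There is an absolute constant $C$ such that, for every $n\ge1$, all but finitely
	many $f\in\vZ[x]$ of degree $n$ satisfy $L(f-g)\le C$ for some $g\in\vZ[x]$ of
	degree $n$ which is irreducible over $\vQ$.
\end{theorem}
\begin{proof}
	Fix an integer $k>c^2$ and put $C=k^3+2$.
	Suppose that $n\ge k^3$. After adding $1$ to $f$ if $f(0)=0$,
	Theorem~\ref{thm:density} applies with finitely many exceptions, and gives a
	distance of at most $k+1$.

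	If $n<k^3$, make the leading coefficient odd, the constant term congruent to $2$
	modulo $4$, and the other coefficients even. The result is Eisenstein at $2$ and
	lies within distance $n+2\le C$ of $f$.
\end{proof}

\begin{remark}
	Over general number fields the exceptions in Theorem~\ref{thm:density} are
	unavoidable, since any given $f$ becomes exceptional once $K$ contains a root of
	each $f+e$.
	Over $\vQ$, a full answer to Question~\ref{qu:turan} would follow from a bound
	$n^A$, with $A$ a fixed integer, for the number of exceptions of degree $n$ in
	Theorem~\ref{thm:turan}. Indeed, for large $n$, more than $n^A$ polynomials of
	degree $n$ lie within distance $A+1$ of any $f$, and one of them would not be
	exceptional. Our proof gives no such bound.
\end{remark}

\end{document}
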